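\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\quot}{\mathrm{quot}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\LCM}{LCM}
\newcommand{\inmap}{\mathrm{in}}
\newcommand{\outmap}{\mathrm{out}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{MainRestated}{Theorem~\ref{Main}}
\newtheorem*{CountRestated}{Theorem~\ref{Count}}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

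\title{Shard modules, one weight at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dana, Speyer and Thomas proved that, for every symmetrizable crystallographic Cartan matrix, taking stability domains is a bijection from the shard modules of the preprojective algebra to Reading's shards. We give a short proof. Fix a positive real root $\beta$ and a weight $\theta \in \beta^{\perp}$. We show that there is no $\theta$-stable module of dimension $\beta$ if $\theta$ lies on one of the cuts which divide $\beta^{\perp}$ into shards, and that there is exactly one otherwise. The bijection then follows from a connectedness argument. The proof covers species, and needs only linear algebra and the first properties of roots.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this note is to give a short and elementary proof of the main theorem of~\cite{DST}. We first recall the objects which that theorem relates. We then review the existing proof and other earlier work, and describe the argument given here.

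\subsection{Stability domains and shards} \label{sec:defs}
Fix an $n \times n$ symmetrizable crystallographic Cartan matrix $A$. It determines a set $\Phi^+$ of positive real roots in an $n$-dimensional real vector space $V$ (Section~\ref{sec:roots}) and a preprojective algebra $\Lambda$ (Section~\ref{sec:algebra}). All our modules are finite dimensional; we do not assume that they are nilpotent. A module $M$ has a dimension vector $\dim M \in V$, and for a weight $\theta \in V^{\ast}$ we shorten $\theta(\dim M)$ to $\theta(M)$.

Let $M \neq 0$ and $\theta(M)=0$. As in King~\cite{King}, $M$ is \newword{$\theta$-semistable} if $\theta(N) \geq 0$ for each proper nonzero submodule $N$, and \newword{$\theta$-stable} if all of these inequalities are strict. The weights for which $M$ is semistable form its \newword{stability domain} $\Stab(M)$, and those for which it is stable form the subset $\Stab^{\circ}(M)$. A \newword{brick} is a module whose endomorphisms form a division ring.

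\begin{Definition}[\cite{DST}]
A \newword{shard module} is a brick $B$ such that $\dim B \in \Phi^+$ and the cone $\Stab(B)$ has dimension $n-1$.
\end{Definition}

A \newword{rank two subsystem} is a set $R$ of at least two roots, obtained by intersecting $\Phi^+$ with a plane through the origin. Its \newword{fundamental roots} are the two elements of $R$ whose nonnegative span contains $R$; see~\cite[Section 2.4]{RS}. One says that $R$ \newword{cuts} $\beta^{\perp}$ when $\beta$ is a non-fundamental element of $R$. Put
\[ \Cut(\beta) = \bigcup_{R \text{ cuts } \beta^{\perp}} R^{\perp} \ \subseteq\ \beta^{\perp} \ \subset\ V^{\ast}. \]

\begin{Definition}[\cite{Reading, DST}]
The \newword{shards} of $\beta^{\perp}$ are the closures of the connected components of $\beta^{\perp} \setminus \Cut(\beta)$.
\end{Definition}

\subsection{Earlier work}
Thomas~\cite[Theorem 6]{Thomas} identified shards with stability domains of bricks in types $ADE$, and Mizuno~\cite{Mizuno} extended this to algebras with finite $g$-fan. The statement for arbitrary $A$ is due to Dana, Speyer and Thomas~\cite[Theorem 5.7]{DST}.

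Their proof compares three recursions along a chain in the root poset. The first produces the shards~\cite[Theorem 3.6]{DST}, and rests on a description of the cutting subsystems by inversions of a reflection~\cite[Sections 2.2 and 2.3]{DST}. The second produces all bricks of real root dimension~\cite[Theorem 5.1]{DST}. The third computes their stability domains~\cite[Theorem 5.3]{DST}; it invokes Crawley-Boevey's formula for $\mathrm{Ext}^1$, which is extended to species in~\cite[Appendix A]{DST}. Two further inductions then give existence and uniqueness of the module attached to a shard.

We borrow two ideas from the literature. One is the reflection of modules, due to Baumann and Kamnitzer~\cite{BK} and, for species, to K\"ulshammer~\cite{Kulshammer}. Its compatibility with stability or semistability is known; see Sekiya and Yamaura~\cite{SY} and~\cite[Lemma 5.6]{DST}. The other is to induct on a dimension vector and a parameter together, reflecting only at vertices where the parameter is nonzero. This comes from the work of Crawley-Boevey and Holland~\cite{CBH} and Crawley-Boevey~\cite{CB} on deformed preprojective algebras. No result of these papers is assumed below.

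\subsection{Results}
We will prove the theorem of Dana, Speyer and Thomas in its full generality.

\begin{MainRestated}
The map $B \mapsto \Stab(B)$ is a bijection from isomorphism classes of shard modules to shards.
\end{MainRestated}

Rather than fixing a module and computing its cone of weights, we fix a weight and count the stable modules.

\begin{CountRestated}
Let $\beta \in \Phi^+$ and $\theta \in \beta^{\perp}$. Up to isomorphism, the number of $\theta$-stable modules of dimension $\beta$ is $0$ if $\theta \in \Cut(\beta)$, and is $1$ otherwise.
\end{CountRestated}

Both sides of this count obey three simple rules, and the rules have at most one solution (Lemma~\ref{Rules}). It is essential that Theorem~\ref{Count} treats every $\theta$, including the non-generic ones. It then says that the open convex sets $\Stab^{\circ}(B)$ partition $\beta^{\perp} \setminus \Cut(\beta)$, so they must be its connected components.

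As a result, we never need to find the walls of a shard or of a stability domain. The root poset, reduced words, inversions, the classification of real bricks and all homological algebra drop out of the proof. The remaining step, that reflection preserves stability, is proved by observing that a module and its reflection are tested by one and the same list of inequalities (Proposition~\ref{SameTest}).

\begin{remark}
Theorem~\ref{Count} has two close relatives when $A$ is symmetric. It is an analogue, for stable modules, of the real root case of Crawley-Boevey's description of the dimension vectors of simple modules over deformed preprojective algebras~\cite[Theorem 1.2]{CB}. Thomas points out the relevance of that description at the end of~\cite{Thomas}, noting that the passage to stability is made over $\CC$. Also, Bapat, Deopurkar and Licata~\cite[Section 4]{BDL} construct the unique stable spherical object in each real root class, for a generic stability condition on the $2$-Calabi--Yau category of a quiver. What we add is the direct comparison with $\Cut(\beta)$ at every weight and for every $A$, and the deduction of Theorem~\ref{Main} from it.
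\end{remark}

\section{Background on root systems} \label{sec:roots}

The entries of $A$ are integers, with $A_{ii}=2$ and $A_{ij} \leq 0$ for $i \neq j$, and we fix positive integers $d_i$ with $d_i A_{ij} = d_j A_{ji}$. The space $V$ has basis $\alpha_1, \dots, \alpha_n$ and carries the symmetric form $(\alpha_i, \alpha_j) = d_i A_{ij}$. With $\alpha_i^{\vee} = \alpha_i/d_i$, the simple reflections are
\[ s_i(\gamma) = \gamma - (\alpha_i^{\vee}, \gamma)\, \alpha_i . \]
They generate a group $W$ which preserves both the form and the lattice $\bigoplus \ZZ \alpha_i$, and they act on weights by $(s_i \theta)(\gamma) = \theta(s_i \gamma)$. A \newword{root} is a vector $w \alpha_i$ with $w \in W$. We use the standard fact that the coordinates of a root are either all nonnegative or all nonpositive~\cite[Sections 1.3 and 5.1]{Kac}; the roots of the first kind form $\Phi^+$.

\begin{lemma} \label{RootFacts}
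Let $\beta \in \Phi^+$.
\begin{enumerate}
\item The coordinates of $\beta$ are integers with greatest common divisor $1$. In particular, distinct positive roots are not proportional.
\item If $\beta \neq \alpha_i$, then $s_i \beta \in \Phi^+ \setminus \{ \alpha_i \}$.
\item There is an $i$ with $(\alpha_i^{\vee}, \beta) > 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $W$ acts by lattice automorphisms. In (2), part (1) shows that $\beta$ has a positive coordinate at some $j \neq i$, and $s_i$ leaves that coordinate alone. Part (3) holds because $(\beta, \beta)>0$ and $\beta$ is a nonnegative combination of the $\alpha_i$.
\end{proof}

The next lemma contains the only induction in the proof.

\begin{lemma} \label{Rules}
Consider functions $f(\beta, \theta) \in \ZZ_{\geq 0} \cup \{ \infty \}$, defined for $\beta \in \Phi^+$ and $\theta \in \beta^{\perp}$. At most one such function obeys the following rules for all $i$.
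\begin{enumerate}
\item[(R1)] $f(\alpha_i, \theta) = 1$.
\item[(R2)] If $\beta \neq \alpha_i$ and $\theta(\alpha_i) \neq 0$, then $f(\beta, \theta) = f(s_i \beta, s_i \theta)$.
\item[(R3)] If $\beta \neq \alpha_i$, $\theta(\alpha_i) = 0$ and $(\alpha_i^{\vee}, \beta)>0$, then $f(\beta, \theta) = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Induct on the sum of the coordinates of $\beta$. Choose $i$ with $(\alpha_i^{\vee}, \beta)>0$. Either (R1) or (R3) gives the value $f(\beta, \theta)$, or (R2) equates it with a value at the positive root $s_i \beta$, whose coordinate sum is smaller.
\end{proof}

\section{Shards} \label{sec:shards}

Membership in $\Cut(\beta)$ can be tested without finding any fundamental roots.

\begin{lemma} \label{CutTest}
Let $\beta \in \Phi^+$ and $\theta \in \beta^{\perp}$. Then $\theta \in \Cut(\beta)$ if and only if we can write
\begin{equation} \label{eq:decomp}
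\beta = b \gamma + c \delta \quad \text{with} \quad b, c \in \RR_{>0}, \quad \gamma \neq \delta \text{ in } \Phi^+, \quad \theta(\gamma) = \theta(\delta) = 0 .
\end{equation}
\end{lemma}

\begin{proof}
If $R$ cuts $\beta^{\perp}$ and $\theta \in R^{\perp}$, let $\gamma$ and $\delta$ be the fundamental roots of $R$. Both coefficients are positive, as $\beta$ is proportional to neither root. Conversely, given~\eqref{eq:decomp}, let $R$ consist of the positive roots in the plane spanned by $\gamma$ and $\delta$. Then $\theta \in R^{\perp}$. The root $\beta$ is not on an extreme ray of the cone spanned by $R$, so it is not fundamental.
\end{proof}

\begin{prop} \label{CutRules}
Let $\chi(\beta, \theta)$ be $0$ if $\theta \in \Cut(\beta)$, and $1$ otherwise. Then $\chi$ obeys \textup{(R1)}, \textup{(R2)} and \textup{(R3)}.
\end{prop}

\begin{proof}
(R1): If $\beta = \alpha_i$ in~\eqref{eq:decomp}, then $\gamma$ and $\delta$ are both multiples of $\alpha_i$, contradicting $\gamma \neq \delta$.

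(R2): Since $\theta(\alpha_i) \neq 0$, neither $\gamma$ nor $\delta$ in~\eqref{eq:decomp} can be $\alpha_i$. By Lemma~\ref{RootFacts}(2), applying $s_i$ turns a decomposition for $(\beta, \theta)$ into one for $(s_i \beta, s_i \theta)$. The same argument applies with the two pairs exchanged.

(R3): The equation $\beta = s_i \beta + (\alpha_i^{\vee}, \beta) \alpha_i$ has the form~\eqref{eq:decomp}.
\end{proof}

\section{Background from representation theory}

\subsection{The preprojective algebra} \label{sec:algebra}
We use the algebra of~\cite[Section 4.2]{DST}. Take a cyclic Galois extension of a field $\kappa$, of degree $\LCM(d_1, \dots, d_n)$. Let $k_i$ and $k_{ij}$ be its subextensions of degrees $d_i$ and $d_{ij} = \LCM(d_i, d_j)$. For $i \neq j$, draw $-d_i A_{ij}/d_{ij}$ arrows $i \to j$, matched with the arrows $j \to i$ by an involution $a \mapsto a^{\ast}$. Let $E_{ji}$ be the $k_{ij}$-vector space on the arrows $i \to j$, viewed as a $k_j$-$k_i$-bimodule. A \newword{representation} $M$ consists of finite dimensional $k_i$-vector spaces $M_i$ and $k_j$-linear maps $E_{ji} \otimes_{k_i} M_i \to M_j$, written $x \otimes m \mapsto xm$. Equivalently, it is a module over the tensor algebra of $\bigoplus E_{ji}$ over $\prod k_i$. We put $\dim M = \sum (\dim_{k_i} M_i) \alpha_i$.

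Pair $E_{ji}$ with $E_{ij}$ over $k_{ij}$ by making the bases $(a)$ and $(a^{\ast})$ dual, and then take the trace down to $k_j$. This gives a perfect $k_j$-bilinear pairing $[x,y]$, which satisfies $[x \lambda, y] = [x, \lambda y]$ for $\lambda \in k_i$. Let $(x^{ji}_p)$ and $(y^{ij}_p)$ be dual $k_j$-bases of $E_{ji}$ and $E_{ij}$. (In~\cite{DST} these are the elements $ab$ and $b^{\ast} a^{\ast}$, where $b$ and $b^{\ast}$ run over trace-dual bases of $k_{ij}/k_j$.) Fix signs $\sgn(i,j) = - \sgn(j,i)$. The \newword{preprojective algebra} $\Lambda$ is the tensor algebra modulo the elements
\[ \rho_i = \sum_{j \neq i} \sgn(i,j) \sum_p y^{ij}_p x^{ji}_p \qquad (1 \leq i \leq n). \]
When all $d_i$ equal $1$, this is the usual preprojective algebra of a quiver over $\kappa$.

\subsection{A module near one vertex} \label{sec:local}
Fix a vertex $i$. The \newword{restriction} of a representation $M$ is the representation $P$ obtained by replacing $M_i$ with $0$ and keeping all maps which do not involve $i$. Form the $k_i$-vector space
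\[ P_{\partial} = \bigoplus_{j \neq i} E_{ij} \otimes_{k_j} P_j . \]
The maps of $M$ which end or start at $i$ can be gathered into two $k_i$-linear maps:
\begin{align*}
\inmap &: P_{\partial} \to M_i, & y \otimes m &\mapsto \sgn(i,j)\, ym \qquad (y \in E_{ij},\ m \in P_j), \\
\outmap &: M_i \to P_{\partial}, & m &\mapsto \textstyle\sum_{j \neq i} \sum_p y^{ij}_p \otimes x^{ji}_p m .
\end{align*}
Given $P$ and $M_i$, every pair of $k_i$-linear maps arises in this way from exactly one representation. For $\inmap$ this is the definition. For $\outmap$, a $k_j$-linear map $E_{ji} \otimes_{k_i} M_i \to P_j$ amounts to a $k_i$-linear map $M_i \to \Hom_{k_j}(E_{ji}, P_j)$, and the pairing identifies this target $k_i$-linearly with $E_{ij} \otimes_{k_j} P_j$, by $g \mapsto \sum_p y^{ij}_p \otimes g(x^{ji}_p)$.

From here on, we use the definition of $\Lambda$ only through the following lemma.

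\begin{lemma} \label{Local}
Let $M$ be a representation with restriction $P$.
\begin{enumerate}
\item We have $(\alpha_i^{\vee}, \dim M) = 2 \dim_{k_i} M_i - \dim_{k_i} P_{\partial}$. Thus $s_i$ changes the $i$th coordinate of $\dim M$ to $\dim_{k_i} P_{\partial} - \dim_{k_i} M_i$.
\item The element $\rho_i$ acts on $M_i$ as $\inmap \circ \outmap$. For $j \neq i$, the action of $\rho_j$ is determined by $P$ and the endomorphism $\phi = \outmap \circ \inmap$ of $P_{\partial}$.
\item The subrepresentations of $M$ are the pairs $(K,X)$, where $K$ is a subrepresentation of $P$ and $X$ is a $k_i$-subspace of $M_i$, such that $\inmap(K_{\partial}) \subseteq X$ and $\outmap(X) \subseteq K_{\partial}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $\dim_{k_i} E_{ij} = -A_{ij}$. The first claim of (2) is read off from the formulas. A term of $\rho_j$ which passes through $i$ acts by $m \mapsto \pm xym$, with $x \in E_{ji}$ and $y \in E_{ij}$. The $j$th component of $\phi(y \otimes m)$ is $\sgn(i,j) \sum_p y^{ij}_p \otimes x^{ji}_p y m$; this determines each $x^{ji}_p ym$, and hence $xym$. For (3), let $m \in M_i$. Since the $y^{ij}_p$ form a basis, $\outmap(m) \in K_{\partial}$ if and only if $x^{ji}_p m \in K_j$ for all $j$ and $p$, that is, $E_{ji} m \subseteq K_j$ for all $j \neq i$. The condition on $\inmap$ says that $E_{ij} K_j \subseteq X$ for all $j \neq i$.
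\end{proof}

\subsection{Stability}

\begin{lemma} \label{Interior}
Let $M$ be a module with $\dim M = \beta \in \Phi^+$. Then $\Stab^{\circ}(M)$ is convex, and it is the interior of $\Stab(M)$ in $\beta^{\perp}$. It is nonempty if and only if $M$ is a shard module, and in that case its closure is $\Stab(M)$.
\end{lemma}

\begin{proof}
The proper nonzero submodules of $M$ have finitely many dimension vectors, and by Lemma~\ref{RootFacts}(1) none of these is a multiple of $\beta$. So they give finitely many \emph{nonzero} linear forms on $\beta^{\perp}$. The set where all the forms are nonnegative is $\Stab(M)$, and the set where all are positive is $\Stab^{\circ}(M)$. Hence the second set is convex and is the interior of the first. It is nonempty exactly when the first has dimension $n-1$, and is then dense in it.

It remains to see that a $\theta$-stable module is a brick. The kernel and image of a nonzero, noninvertible endomorphism would be proper nonzero submodules. The weight $\theta$ would be positive on both, although the two values sum to $\theta(M) = 0$.
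\end{proof}

\begin{lemma} \label{Signs}
Let $M$ be $\theta$-stable, with $\dim M \in \Phi^+ \setminus \{ \alpha_i \}$. If $\theta(\alpha_i) \leq 0$, then $\outmap$ is injective. If $\theta(\alpha_i) \geq 0$, then $\inmap$ is surjective.
\end{lemma}

\begin{proof}
The restriction $P$ is nonzero. So $(0, \Ker \outmap)$ is a proper submodule, of dimension $r \alpha_i$ for some $r \geq 0$. If $\theta(\alpha_i) \leq 0$, stability forces it to be zero. Likewise $(P, \Img \inmap)$ is a nonzero submodule, of dimension $\dim M - r' \alpha_i$ for some $r' \geq 0$. If $\theta(\alpha_i) \geq 0$, stability forces it to be all of $M$.
\end{proof}

\subsection{Reflection}
We present the reflection of~\cite{BK, Kulshammer} in a form which treats its two sides alike. A \newword{triple} at $i$ is a list $T = (P, \phi, U)$. Here $P$ is a representation with $P_i = 0$, the map $\phi$ is a $k_i$-linear endomorphism of $P_{\partial}$, and $U$ is a $k_i$-subspace with
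\[ \Img \phi \subseteq U \subseteq \Ker \phi . \]
We also require that $P$ and $\phi$ satisfy the relations $\rho_j = 0$ for $j \neq i$, in the sense of Lemma~\ref{Local}(2). We can fill in the vertex $i$ either with $U$ or with $P_{\partial}/U$:
\[ T^{\sub} : \ P_{\partial} \xrightarrow{\ \phi\ } U \hookrightarrow P_{\partial}, \qquad\qquad T^{\quot} : \ P_{\partial} \twoheadrightarrow P_{\partial}/U \xrightarrow{\ \phi\ } P_{\partial} . \]
In each case the first arrow is $\inmap$ and the second is $\outmap$. In each case $\inmap \circ \outmap = 0$ and $\outmap \circ \inmap = \phi$. So, by Lemma~\ref{Local}, both are $\Lambda$-modules, and
\begin{equation} \label{eq:dim}
\dim T^{\quot} = s_i (\dim T^{\sub}) .
\end{equation}

\begin{lemma} \label{Bijection}
The correspondence $T^{\sub} \leftrightarrow T^{\quot}$ is a bijection between isomorphism classes of modules with $\outmap$ injective and isomorphism classes of modules with $\inmap$ surjective.
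\end{lemma}

\begin{proof}
Let $M$ be a module with restriction $P$, and put $\phi = \outmap \circ \inmap$. Since $\inmap \circ \outmap = 0$, we have
\[ \Img \phi \subseteq \Img \outmap \subseteq \Ker \inmap \subseteq \Ker \phi. \]
If $\outmap$ is injective, then $M \cong (P, \phi, \Img \outmap)^{\sub}$. If $\inmap$ is surjective, then $M \cong (P, \phi, \Ker \inmap)^{\quot}$. These recipes recover $T$ from $T^{\sub}$ and from $T^{\quot}$ respectively, and all the constructions respect isomorphisms. So both sets are in bijection with the isomorphism classes of triples.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem~\ref{Count}}
We begin by comparing the submodules of $T^{\sub}$ with those of $T^{\quot}$.

\begin{prop} \label{SameTest}
Let $T = (P, \phi, U)$ be a triple at $i$ with $P \neq 0$. Suppose that $\theta(T^{\sub}) = 0$ and $\theta(\alpha_i) < 0$. Then $T^{\sub}$ is $\theta$-stable if and only if $T^{\quot}$ is $s_i \theta$-stable.
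\end{prop}

\begin{proof}
The \emph{value} of a submodule $N$ will mean $\theta(N)$ if $N \subseteq T^{\sub}$, and $(s_i \theta)(N)$ if $N \subseteq T^{\quot}$. Call a subrepresentation $K \subseteq P$ \emph{invariant} if $\phi(K_{\partial}) \subseteq K_{\partial}$. By Lemma~\ref{Local}(3), the submodules of our two modules are the pairs $(K,X)$ with $K$ invariant and
\begin{align*}
\phi(K_{\partial}) &\subseteq X \subseteq K_{\partial} \cap U && \text{in } T^{\sub}, \\
(K_{\partial} + U)/U &\subseteq X \subseteq \phi^{-1}(K_{\partial})/U && \text{in } T^{\quot} .
\end{align*}
Fix an invariant $K$; both intervals are then nonempty. Since $\theta(\alpha_i) < 0 < (s_i \theta)(\alpha_i)$, the value has a unique minimizer in each interval. In the first it is the largest subspace, $K_{\partial} \cap U$. In the second it is the smallest, $(K_{\partial} + U)/U$. The dimensions of these two spaces add up to $\dim_{k_i} K_{\partial}$. By Lemma~\ref{Local}(1), the dimension vectors of the two minimizing submodules are therefore exchanged by $s_i$. So the two minima are the same number, which we call $h(K)$.

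For $K=0$ the minimizer is the zero submodule, and for $K=P$ it is the whole module. Thus $h(0) = h(P) = 0$, and every other submodule with $K=0$ or $K=P$ has positive value. For any other $K$, the minimizer is proper and nonzero. Hence each of the two stability statements is equivalent to the condition that $h(K) > 0$ for all invariant $K \neq 0, P$.
\end{proof}

\begin{thm} \label{Count}
Let $\beta \in \Phi^+$ and $\theta \in \beta^{\perp}$. Up to isomorphism, the number of $\theta$-stable modules of dimension $\beta$ is $0$ if $\theta \in \Cut(\beta)$, and is $1$ otherwise.
\end{thm}

\begin{proof}
By Lemma~\ref{Rules} and Proposition~\ref{CutRules}, it suffices to check that this number obeys the three rules.

(R1): Up to isomorphism there is one module $S_i$ of dimension $\alpha_i$. It has no proper nonzero submodule, so it is stable for every $\theta \in \alpha_i^{\perp}$.

(R2): Exchanging $(\beta, \theta)$ with $(s_i \beta, s_i \theta)$ if necessary, assume that $\theta(\alpha_i)<0$. By Lemma~\ref{Signs}, the $\theta$-stable modules of dimension $\beta$ have $\outmap$ injective, and the $s_i \theta$-stable modules of dimension $s_i \beta$ have $\inmap$ surjective. By~\eqref{eq:dim} and Proposition~\ref{SameTest}, the bijection of Lemma~\ref{Bijection} matches the former with the latter.

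(R3): Suppose that $\theta(\alpha_i)=0$ and that $M$ is $\theta$-stable of dimension $\beta \neq \alpha_i$. By Lemma~\ref{Signs}, the complex $M_i \xrightarrow{\outmap} P_{\partial} \xrightarrow{\inmap} M_i$ is an injection followed by a surjection. Therefore $\dim_{k_i} P_{\partial} \geq 2 \dim_{k_i} M_i$, which by Lemma~\ref{Local}(1) says that $(\alpha_i^{\vee}, \beta) \leq 0$.
\end{proof}

\subsection{Proof of Theorem~\ref{Main}}

\begin{thm} \label{Main}
The map $B \mapsto \Stab(B)$ is a bijection from isomorphism classes of shard modules to shards.
\end{thm}

\begin{proof}
Fix $\beta \in \Phi^+$. By Lemma~\ref{Interior}, a module of dimension $\beta$ is a shard module exactly when it is stable for some weight. So Theorem~\ref{Count} says that
\[ \beta^{\perp} \setminus \Cut(\beta) = \bigsqcup_B \Stab^{\circ}(B), \]
where $B$ runs over the isomorphism classes of shard modules of dimension $\beta$. The sets on the right are nonempty, convex and open in $\beta^{\perp}$, so they are the connected components of the left hand side. Their closures $\Stab(B)$ are thus exactly the shards of $\beta^{\perp}$. Different classes $B$ give different shards, because $\Stab^{\circ}(B)$ is the interior of $\Stab(B)$ in $\beta^{\perp}$. Finally, $\Stab(B)$ spans $\beta^{\perp}$, which determines $\beta$ by Lemma~\ref{RootFacts}(1). So shard modules with different dimension vectors also give different shards.
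\end{proof}

\begin{eg}
In type $B_2$, take $A_{12} = -2$, $A_{21} = -1$, $k_1 = \RR$ and $k_2 = \CC$. Let $\beta = s_1 \alpha_2 = 2 \alpha_1 + \alpha_2$, so that $\beta^{\perp}$ is a line and $\Cut(\beta) = \{ 0 \}$. Consider triples at the vertex $1$ with $P = S_2$ and $\phi = 0$; here $P_{\partial}$ is the real plane $\CC$. If $U = \CC$, then $T^{\quot} = S_2$, and $T^{\sub}$ has dimension $\beta$ and is stable on the open ray $\theta(\alpha_1)<0$ of $\beta^{\perp}$. If $U = 0$, then $T^{\sub} = S_2$, and $T^{\quot}$ has dimension $\beta$ and is stable on the opposite ray. These are the modules attached to the two shards of $\beta^{\perp}$.
\end{eg}

\begin{remark}
We did not need to know in advance that $\beta^{\perp}$ has finitely many shards, but this follows from Proposition~\ref{CutRules}. Indeed, $\Cut(\alpha_i)$ is empty, and for $\beta \neq \alpha_i$ with $(\alpha_i^{\vee}, \beta)>0$, the rules (R2) and (R3) give
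\[ \Cut(\beta) = s_i \Cut(s_i \beta) \cup (\alpha_i^{\perp} \cap \beta^{\perp}). \]
So $\Cut(\beta)$ is a finite union of hyperplanes in $\beta^{\perp}$.
\end{remark}

\begin{remark}
There are bricks of real root dimension which are stable for no weight~\cite[Section 7.2]{DST}. The recursions of~\cite{DST} describe these bricks as well. They play no part in Theorem~\ref{Main}, and an argument which counts stable modules never meets them.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BDL} A.~Bapat, A.~Deopurkar and A.~M.~Licata, \emph{Spherical objects and stability conditions on 2-Calabi--Yau quiver categories}, arXiv:2108.09155.

\bibitem{BK} P.~Baumann and J.~Kamnitzer, \emph{Preprojective algebras and MV polytopes}, Represent. Theory \textbf{16} (2012), 152--188.

\bibitem{CB} W.~Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. \textbf{126} (2001), 257--293.

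\bibitem{CBH} W.~Crawley-Boevey and M.~P.~Holland, \emph{Noncommutative deformations of Kleinian singularities}, Duke Math. J. \textbf{92} (1998), 605--635.

\bibitem{DST} W.~Dana, D.~E~Speyer and H.~Thomas, \emph{Shard modules}, arXiv:2303.16332.

\bibitem{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem{King} A.~D.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford Ser. (2) \textbf{45} (1994), 515--530.

\bibitem{Kulshammer} J.~K\"ulshammer, \emph{Pro-species of algebras I: Basic properties}, arXiv:1608.01934.

\bibitem{Mizuno} Y.~Mizuno, \emph{Shard theory for $g$-fans}, arXiv:2212.10745.

\bibitem{Reading} N.~Reading, \emph{Lattice and order properties of the poset of regions in a hyperplane arrangement}, Algebra Universalis \textbf{50} (2003), 179--205.

\bibitem{RS} N.~Reading and D.~E~Speyer, \emph{Sortable elements in infinite Coxeter groups}, Trans. Amer. Math. Soc. \textbf{363} (2011), 699--761.

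\bibitem{SY} Y.~Sekiya and K.~Yamaura, \emph{Tilting theoretical approach to moduli spaces over preprojective algebras}, Algebr. Represent. Theory \textbf{16} (2013), 1733--1786.

\bibitem{Thomas} H.~Thomas, \emph{Stability, shards, and preprojective algebras}, arXiv:1706.00164.

\end{thebibliography}

\end{document}
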